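\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=1in]{geometry}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Characteristic Kernels for Functional Data\\ Without Full Spectral Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous translation invariant kernel on $\bbR^d$ is characteristic exactly when its spectral measure has full support. Wynne and Duncan adapted the sufficiency argument to the squared-exponential kernel on a separable Hilbert space. We show that in infinite dimensions much less is needed. Frequencies in any unbounded sequence of arbitrarily thin ellipsoidal shells suffice, provided the trace class operator $S$ defining the shells satisfies $\Tr S^{1/2}=\infty$, and this threshold is exact. We determine which support conditions on ellipsoids are necessary and which are sufficient for a general translation invariant kernel. Finally, we prove that the support criterion holds on a separable Fr\'echet space if and only if the space is nuclear. On every other such space it fails for every vector topology on the dual.
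\end{abstract}

\section{Introduction}

The kernel two-sample test \cite{Gretton} compares two distributions through their Maximum Mean Discrepancy (MMD). It is consistent against all alternatives when the kernel is bounded and \emph{characteristic}, meaning that the MMD vanishes only between equal distributions. On $\bbR^d$ the translation invariant case is settled: by \cite[Theorem 9]{Srip}, a continuous kernel $\phi(x-y)$ is characteristic if and only if its spectral measure has full support.

Functional data call for kernels on infinite dimensional spaces. The main theorem of Wynne and Duncan \cite[Theorem 4]{WD} says that the squared-exponential $T$ (SE-$T$) kernel $\exp(-\frac12\norm{T(x)-T(y)}^2)$ is characteristic whenever $T$ is a continuous injection of a Polish space into a separable Hilbert space. Guella \cite{Guella} and Ziegel, Ginsbourger and D\"umbgen \cite{ZGD} strengthened the conclusion to the separation of all finite signed measures. They also extended it to all non-constant radial kernels and to several related families, and \cite{ZGD} allows measurable $T$. These works treat particular families built from the Gaussian kernel. We know of no earlier criterion for general translation invariant kernels on a Hilbert space.

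Our first aim is to find out how many of the frequencies of the SE-$T$ kernel are needed. Our second is to decide whether the criterion of \cite{Srip} has an infinite dimensional counterpart. We obtain the following results.

\begin{enumerate}
\item We give a sufficient condition for a general translation invariant kernel to be characteristic (Theorem \ref{thm:main}). It contains the SE-$T$ theorem and its radial extension, and it allows the spectrum to have large gaps. It rests on a sharp uniqueness theorem for Fourier transforms of measures (Theorem \ref{thm:fourier}).
\item We determine exactly which continuous ellipsoidal frequency filters leave the SE-$T$ kernel characteristic (Theorem \ref{thm:filter}).
\item We classify the families of ellipsoids that give necessary support conditions, and those that give sufficient ones (Theorem \ref{thm:families}).
\item We show that nuclear spaces are the only separable Fr\'echet spaces on which a support criterion exists (Theorem \ref{thm:nuclear}).
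\end{enumerate}

Section \ref{sec:measures} fixes notation and Section \ref{sec:mmd} defines the spectrum of a kernel. Section \ref{sec:kernels} contains the main theorem and its application to filtered kernels. Section \ref{sec:support} treats support conditions, and Section \ref{sec:conclusion} concludes. Proofs are in the Appendix.

\section{Measures and Operators on Hilbert Spaces}\label{sec:measures}

Throughout, $\calY$ is a real, separable, infinite dimensional Hilbert space. We write $L_1^+(\calY)$ for the non-negative self-adjoint trace class operators. For $C\in L_1^+(\calY)$ we put $\norm{h}_C=\norm{C^{1/2}h}$, and $N_C$ is the centred Gaussian measure with covariance $C$. If $C$ has eigenvalues $\lambda_n$, then $\Tr C^{1/2}=\sum_n\lambda_n^{1/2}$, which may be infinite. A set $\{u:\norm{u-h}_C<r\}$ is called an \emph{ellipsoid}.

The finite complex Borel measures on a Polish space $\calX$ form the space $\calM(\calX)$. The Fourier transform of $\nu\in\calM(\calY)$ is $\hat\nu(h)=\int e^{i\langle h,x\rangle}d\nu(x)$. It is continuous and determines $\nu$ \cite{VTC}.

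\section{Translation Invariant Kernels and Maximum Mean Discrepancy}\label{sec:mmd}

\subsection{Maximum Mean Discrepancy}

A bounded measurable real kernel $k$ on $\calX$ defines a seminorm on $\calM(\calX)$ by
\[
\norm{\nu}_k^2=\iint k(x,y)\,d\nu(x)\,d\bar\nu(y),
\]
and $\mathrm{MMD}_k(P,Q)=\norm{P-Q}_k$. The kernel is \emph{integrally strictly positive definite} (ISPD) if this seminorm is a norm. An ISPD kernel is characteristic.

A \emph{profile} is a continuous positive definite function $\phi\colon\calY\to\bbR$ with $\phi(0)=1$. For $T\colon\calX\to\calY$ put
\[
k_{\phi,T}(x,y)=\phi\big(T(x)-T(y)\big).
\]
When $T$ is the identity we write $\norm{\nu}_\phi$ for the seminorm, and we call $\phi$ characteristic if this kernel is.

\subsection{The Spectrum of a Kernel}

A profile need not be the Fourier transform of a measure on $\calY$. However, the theorems of Bochner and Kolmogorov give real random variables $\xi(x)$, $x\in\calY$, linear in $x$, with
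\[
\bbE e^{i\xi(x)}=\phi(x).
\]
We call $\xi$ the \emph{spectral process}. Its law is symmetric and is determined by $\phi$. For $\phi(x)=e^{-\norm{x}^2/2}$ it is Gaussian white noise. If $\Pi$ is a finite rank orthogonal projection, $\xi_\Pi$ denotes the random vector in its range with $\langle\xi_\Pi,x\rangle=\xi(\Pi x)$. The following construction is standard; for white noise it goes back to Gross \cite{Gross}.

\begin{lemma}\label{lem:extension}
Let $\Pi_N$ be finite rank orthogonal projections converging strongly to the identity. For $C\in L_1^+(\calY)$, the vectors $C^{1/2}\xi_{\Pi_N}$ converge in probability to a limit $C^{1/2}\xi$. For $\nu\in\calM(\calY)$, the variables $\hat\nu(\xi_{\Pi_N})$ converge in $L^2$ to a limit $\hat\nu(\xi)$. Neither limit depends on the projections, and
\begin{equation}\label{eq:energy}
\norm{\nu}_\phi^2=\bbE|\hat\nu(\xi)|^2.
\end{equation}
\end{lemma}

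We write $\norm{\xi-h}_C=\norm{C^{1/2}\xi-C^{1/2}h}$. Identities and weak inequalities between the seminorms $\norm{\cdot}_C$ hold almost surely for $\xi-h$, by passing to the limit.

\begin{definition}
The spectrum $\Sp(\phi)$ is the set of $h\in\calY$ such that $\bbP(\norm{\xi-h}_C<r)>0$ for all $C\in L_1^+(\calY)$ and $r>0$.
\end{definition}

The next proposition puts the known arguments in this language. Part (a) is the idea behind the proof in \cite{WD}, and the push-forward step in (b) is from \cite{WD,ZGD}.

\begin{proposition}\label{prop:basic}
Let $\phi$ be a profile.
\begin{enumerate}
\item[(a)] If $\norm{\nu}_\phi=0$, then $\hat\nu$ vanishes on $\Sp(\phi)$.
\item[(b)] $\phi$ is characteristic if and only if $\norm{\nu}_\phi>0$ for all non-zero $\nu\in\calM(\calY)$. In that case $k_{\phi,T}$ is ISPD for every Polish space $\calX$ and every injective Borel map $T\colon\calX\to\calY$.
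\item[(c)] $\Sp(\phi)=\calY$ if, for some orthonormal basis $(e_n)$, the variables $\xi(e_n)$ are independent and each has full support in $\bbR$. The same holds if $\phi$ is radial and non-constant.
\end{enumerate}
\end{proposition}

\section{Characteristic Kernels on Function Spaces}\label{sec:kernels}

\subsection{Enclosing Spectra}

Proposition \ref{prop:basic} shows that a profile with full spectrum is characteristic. It turns out to be enough for the spectrum to surround every point.

\begin{definition}
An open set $W\subset\calY$ is enclosing if every point of $\calY$ lies in a bounded open set whose boundary is contained in $W$.
\end{definition}

For example, $\bigcup_j\{y:r_j<\norm{y}<r_j+\varepsilon_j\}$ is enclosing whenever $r_j\to\infty$ and $\varepsilon_j>0$.

\begin{theorem}\label{thm:main}
Let $\phi$ be a profile. Suppose there are $S\in L_1^+(\calY)$ with $\Tr S^{1/2}=\infty$ and an enclosing set $W$ such that $h\in\Sp(\phi)$ whenever $S^{1/2}h\in W$. Then $k_{\phi,T}$ is ISPD, and hence characteristic, for every Polish space $\calX$ and every injective Borel map $T\colon\calX\to\calY$.
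\end{theorem}

The choice $W=\calY$ recovers \cite[Theorem 4]{WD} and its radial extension in \cite{Guella,ZGD}. For other choices of $W$ we need to propagate zeros of $\hat\nu$ across the gaps in the spectrum. The next theorem does this. It resembles Hartogs' phenomenon in several complex variables, although $\hat\nu$ need not be analytic or even differentiable.

\begin{theorem}\label{thm:fourier}
For $C\in L_1^+(\calY)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Tr C^{1/2}=\infty$.
\item[(ii)] Let $\nu\in\calM(\calY)$, let $\Omega\subset\calY$ be bounded and open, and let $W$ be an open set containing $\partial\Omega$. If $\hat\nu(h)=0$ whenever $C^{1/2}h\in W$, then $\hat\nu(h)=0$ whenever $C^{1/2}h\in\Omega$.
\item[(iii)] If $\nu\in\calM(\calY)$ and $\hat\nu(h)=0$ whenever $\norm{h}_C\ge1$, then $\nu=0$.
\end{enumerate}
If $\Tr C^{1/2}<\infty$, then for every $r>0$ there is a probability measure $\rho$ on $\calY$ with $\hat\rho(h)=0$ whenever $\norm{h}_C\ge r$.
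\end{theorem}

\subsection{The Filtered Squared-Exponential $T$ Kernel}

Let $\xi$ be white noise and let $S\in L_1^+(\calY)$ be non-zero. Let $w\colon[0,\infty)\to[0,1]$ be continuous and not identically zero. Define the profile
\[
\phi_{S,w}(x)=\frac{\bbE\big[w(\norm{\xi}_S)\cos\xi(x)\big]}{\bbE\big[w(\norm{\xi}_S)\big]}.
\]
In terms of random Fourier features, a frequency $\xi$ of the SE kernel is kept with probability $w(\norm{\xi}_S)$. The filter $w=1$ gives the SE kernel. By \eqref{eq:energy}, the filtered MMD is at most a constant multiple of the SE-$T$ MMD, so each positive case below strengthens the SE-$T$ theorem.

\begin{theorem}\label{thm:filter}
\begin{enumerate}
\item[(a)] If $\Tr S^{1/2}<\infty$, then $\phi_{S,w}$ is characteristic if and only if $\supp w=[0,\infty)$.
\item[(b)] If $\Tr S^{1/2}=\infty$, then $\phi_{S,w}$ is characteristic if and only if $\supp w$ is unbounded.
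\end{enumerate}
\end{theorem}

Thus the trace condition in Theorem \ref{thm:main} fails to be dispensable for any non-zero $S$. On $L^2([0,1])$ the covariance of Brownian motion has eigenvalues of order $n^{-2}$ and falls under (b). For this $S$, one may discard all frequencies outside an unbounded sequence of shells of arbitrarily small total probability, and the test is still consistent against every alternative. If the eigenvalues are of order $n^{-2-\varepsilon}$, discarding a single shell makes the kernel non-characteristic.

\section{Support Conditions on Function Spaces}\label{sec:support}

\subsection{Hilbert Spaces}

One might hope to restore the criterion of \cite{Srip} by changing the family of ellipsoids that defines the support. For non-empty $\calC\subset L_1^+(\calY)$, call a profile \emph{$\calC$-full} if $\bbP(\norm{\xi-h}_C<r)>0$ for all $C\in\calC$, $h\in\calY$ and $r>0$.

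\begin{theorem}\label{thm:families}
\begin{enumerate}
\item[(a)] Every $\calC$-full profile is characteristic if and only if each $S\in L_1^+(\calY)$ satisfies $S\le MC$ for some $C\in\calC$ and $M>0$.
\item[(b)] Every characteristic profile is $\calC$-full if and only if $\Tr C^{1/2}<\infty$ for all $C\in\calC$.
\end{enumerate}
\end{theorem}

No family satisfies both conditions. Taking $\calC$ to be the finite rank operators in (a) gives a non-characteristic profile whose restriction to every finite dimensional subspace is characteristic.

\subsection{Fr\'echet Spaces}

We now allow other topologies and other function spaces. Let $E$ be a real separable Fr\'echet space. Give its dual $E'$ the $\sigma$-algebra generated by the evaluations, and let $\tau_c$ be the topology on $E'$ of uniform convergence on compact sets. A symmetric probability measure $\mu$ on $E'$ defines the continuous kernel
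\[
k_\mu(x,y)=\int_{E'}\cos\ell(x-y)\,d\mu(\ell).
\]
We say that $\mu$ has \emph{full support} if $\mu\{\ell:\sup_K|\ell-\ell_0|<1\}>0$ for every $\ell_0\in E'$ and every non-empty compact $K\subset E$.

\begin{theorem}\label{thm:nuclear}
The following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is nuclear.
\item[(ii)] For every symmetric probability measure $\mu$ on $E'$, the kernel $k_\mu$ is characteristic if and only if $\mu$ has full support.
\item[(iii)] There is a vector topology $\tau$ on $E'$ with the following property. For every symmetric probability measure $\mu$ carried by a countable set, $k_\mu$ is characteristic if and only if the atoms of $\mu$ are $\tau$-dense.
\end{enumerate}
\end{theorem}

On a nuclear space, Minlos' theorem \cite{VTC} shows that every continuous translation invariant kernel is a multiple of some $k_\mu$. So (ii) is a complete characterisation for smooth functional data, such as $E=C^\infty([0,1])$. A Banach space is nuclear only if it is finite dimensional. Hence no vector topology gives a support criterion on $L^2([0,1])$ or on $C([0,1])$.

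\section{Conclusion}\label{sec:conclusion}

On a Hilbert space, a translation invariant kernel can be characteristic while using only a sparse set of frequencies, and the summability of the square roots of the eigenvalues decides which ellipsoidal gaps are harmless. We have exact criteria for filtered SE kernels and for all continuous translation invariant kernels on nuclear Fr\'echet spaces. We do not have an explicit necessary and sufficient condition for an arbitrary profile on a Hilbert space. Theorem \ref{thm:nuclear} shows that it cannot be full support in any vector topology. Our results concern consistency, and the effect of filtering on finite sample power remains to be studied.

\appendix
\section{Appendix}

\subsection{Band-Limited Functions in High Dimension}

We write $|\cdot|$ for the Euclidean norm and $\omega_d$ for the volume of the unit ball of $\bbR^d$. Integrating $e^{-d|x|^2/2}$ gives $\omega_d\le(2\pi e/d)^{d/2}$.

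Let $\eta_1,\eta_2,\dots$ be independent with density $\frac{3}{8\pi}\big(\frac{\sin(t/4)}{t/4}\big)^4$. They are symmetric with variance $12$, and their characteristic function $\psi$ vanishes outside $(-1,1)$.

The next lemma approximates the constant $1$, on a ball of radius $d$, by a function with frequencies in a fixed annulus. Its error estimate is the volume bound familiar from uncertainty principles such as \cite{DS}. Put $\kappa=1/30$.

\begin{lemma}\label{lem:annulus}
There are numbers $\delta_d\to0$, continuous functions $\chi_d\colon\bbR^d\to[0,1]$, and finite signed measures $m_d$ carried by $\{\theta\in\bbR^d:\kappa\le|\theta|\le1\}$, such that
\[
\sup_{\bbR^d}|\hat m_d-\chi_d|\le2^{-d}\qquad\text{and}\qquad\chi_d(x)\ge1-\delta_d\quad\text{for }|x|\le d.
\]
\end{lemma}

\begin{proof}
Let $Z=\sqrt d\,(\eta_1,\dots,\eta_d)$ and $\chi_d(x)=\bbP(|x-Z|\le5d)$. For $|x|\le d$ we have $\chi_d(x)\ge1-\delta_d$, where
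\[
\delta_d=\bbP(|Z|>4d)=\bbP\Big(d^{-1}\sum_{i\le d}\eta_i^2>16\Big).
\]
This tends to zero by the law of large numbers.

The function $\chi_d$ is the convolution of the indicator of a ball with the density of $Z$. It is therefore continuous and even, with integral $\omega_d(5d)^d$. Its Fourier transform has the factor $\prod_i\psi(\sqrt d\,\theta_i)$, so it vanishes for $|\theta|>1$. Let $m_d$ have density $(2\pi)^{-d}\hat\chi_d(\theta)1_{\{|\theta|\ge\kappa\}}$. Fourier inversion gives
\[
|\hat m_d-\chi_d|\le(2\pi)^{-d}\,\omega_d\kappa^d\,\omega_d(5d)^d\le(5e\kappa)^d\le2^{-d}.\qedhere
\]
\end{proof}

\subsection{Proofs for Section \ref{sec:mmd}}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:extension}}]
For finite rank orthogonal projections $\Pi,\Pi'$, Fubini's theorem gives
\begin{align*}
\bbE\exp\big(-\tfrac12\norm{\xi_\Pi-\xi_{\Pi'}}_C^2\big)&=\int\phi(\Pi x-\Pi'x)\,dN_C(x),\\
\bbE\big[\hat\nu(\xi_\Pi)\overline{\hat\nu(\xi_{\Pi'})}\big]&=\iint\phi(\Pi x-\Pi'y)\,d\nu(x)\,d\bar\nu(y).
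\end{align*}
As $\Pi$ and $\Pi'$ tend strongly to the identity, the right hand sides tend to $1$ and $\norm{\nu}_\phi^2$ by dominated convergence. This proves both Cauchy properties and \eqref{eq:energy}. Interlacing two sequences of projections shows that they give the same limits.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:basic}}]
(a) We may assume $|\nu|(\calY)=1$. Given $\varepsilon>0$, choose $R$ with $|\nu|(\norm{x}>R)\le\varepsilon$. Define $C\in L_1^+(\calY)$ by $\norm{u}_C^2=\int_{\norm{x}\le R}\langle u,x\rangle^2d|\nu|(x)$. By Cauchy--Schwarz,
\[
|\hat\nu(u)-\hat\nu(h)|\le2\varepsilon+\norm{u-h}_C.
\]
Put $u=\xi_{\Pi_N}$ and pass to the limit. Since $\hat\nu(\xi)=0$ by \eqref{eq:energy}, we get $|\hat\nu(h)|\le2\varepsilon+\norm{\xi-h}_C$ almost surely. If $h\in\Sp(\phi)$, then $|\hat\nu(h)|\le2\varepsilon$, and $\varepsilon$ was arbitrary.

(b) Suppose $\nu\ne0$ and $\norm{\nu}_\phi=0$. The kernel is real and symmetric, so $\norm{\nu}_\phi^2=\norm{\operatorname{Re}\nu}_\phi^2+\norm{\operatorname{Im}\nu}_\phi^2$ and we may take $\nu$ real. Fix $v\ne0$ and put $\nu'=\nu-\nu*\delta_v$. Then $\nu'$ has mass zero, and $\norm{\nu'}_\phi=0$ by translation invariance.

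Also $\nu'\ne0$. Otherwise, for a continuous functional $\ell$ with $\ell(v)=1$, the finite measure $|\nu|$ would give equal mass to all the slabs $\{n\le\ell<n+1\}$, and so would vanish. The normalised positive and negative parts of $\nu'$ are therefore distinct probability measures at MMD zero. The converse implication is immediate.

Finally, $\norm{\nu}_{k_{\phi,T}}=\norm{T_\#\nu}_\phi$. An injective Borel map between Polish spaces sends Borel sets to Borel sets \cite[Theorem 15.1]{Kechris}, so $T_\#\nu=0$ implies $\nu=0$.

(c) Let $\Pi_N$ project onto the span of $e_1,\dots,e_N$, and fix $C,h,r$. The remainder $R_N=C^{1/2}\xi-C^{1/2}\xi_{\Pi_N}$ is independent of $\xi_{\Pi_N}$ and tends to zero in probability. Choose $N$ with $\bbP(\norm{R_N}<r/3)>0$ and $\norm{h-\Pi_Nh}_C<r/3$. The event $\norm{\xi_{\Pi_N}-\Pi_Nh}_C<r/3$ also has positive probability, so $\bbP(\norm{\xi-h}_C<r)>0$.

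This covers white noise. By Schoenberg's theorem \cite{Schoenberg}, the spectral process of a non-constant radial profile is white noise multiplied by an independent variable $\sigma\ge0$ with $\bbP(\sigma>0)>0$. Conditioning on $\sigma$ completes the proof.
\end{proof}

\subsection{Proofs for Section \ref{sec:kernels}}

Let $C\in L_1^+(\calY)$ have an orthonormal eigenbasis $(e_n)$ with eigenvalues $(\lambda_n)$. Put $\gamma=\kappa^2/8$. The main step is to show that if $\hat\nu$ is non-zero at the origin, then it is non-zero at some point of any prescribed size, up to a constant factor, in the span of late eigenvectors.

\begin{lemma}\label{lem:step}
Suppose $\Tr C^{1/2}=\infty$, and let $\nu\in\calM(\calY)$ satisfy $\hat\nu(0)\ne0$. For every $N$ and every $p>0$ there is a finite linear combination $v$ of the vectors $e_n$, $n>N$, such that
\[
\gamma p\le\norm{v}_C^2\le p\qquad\text{and}\qquad\hat\nu(v)\ne0.
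\]
\end{lemma}

\begin{proof}
Suppose there is no such $v$. Normalise $|\nu|(\calY)=1$ and fix $\varepsilon>0$. We construct a function that is close to $1$ in $L^1(|\nu|)$ and uses only frequencies at which $\hat\nu$ vanishes.

\emph{Step 1: blocks of coordinates.} For $j\ge1$ let
\[
B_j=\{n>N:2^{-j-1}<\lambda_n^{1/2}\le2^{-j}\},\qquad d_j=\#B_j,
\]
and let $x_j=(\langle x,e_n\rangle)_{n\in B_j}\in\bbR^{d_j}$. The hypothesis gives $\sum_jd_j2^{-j}=\infty$. Choose $j_0$ so that $\delta_d\le\varepsilon$ for all $d\ge j_0$ and $\prod_{j\ge j_0}(1+2^{1-j})\le1+\varepsilon$. Let $J_0=\{j\ge j_0:d_j\ge j\}$. Since $\sum_jj2^{-j}<\infty$, we still have $\sum_{j\in J_0}d_j2^{-j}=\infty$.

Choose $R$ with $|\nu|(\norm{x}>R)\le\varepsilon$, and define $s_j>0$ by
\[
s_j^2=2^{-j}+\int_{\norm{x}\le R}|x_j|^2\,d|\nu|(x).
\]
Then $\sum_js_j^2\le1+R^2$, so Cauchy--Schwarz gives $\sum_{j\in J_0}(d_j2^{-j}/s_j)^2=\infty$. Hence there are a finite set $J\subset J_0$ and numbers $p_j$ with
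\[
0<p_j\le\varepsilon\,(d_j2^{-j}/s_j)^2\quad(j\in J),\qquad\sum_{j\in J}p_j=p.
\]

\emph{Step 2: one function for each block.} For $j\in J$ put $t_j=2^jp_j^{1/2}$. Using Lemma \ref{lem:annulus}, define
\[
y_j(x)=\chi_{d_j}(t_jx_j),\qquad z_j(x)=\hat m_{d_j}(t_jx_j).
\]
Then $0\le y_j\le1$ and $|z_j-y_j|\le2^{-j}$. Since $(t_js_j/d_j)^2\le\varepsilon$, Chebyshev's inequality gives
\begin{equation}\label{eq:block}
\int(1-y_j)\,d|\nu|\le\delta_{d_j}+|\nu|\big(|x_j|>d_j/t_j\big)\le3\varepsilon.
\end{equation}
The function $z_j$ is the Fourier transform of a finite measure carried by the vectors $v_j=t_j\sum_{n\in B_j}\theta_ne_n$ with $\kappa\le|\theta|\le1$. These vectors satisfy
\begin{equation}\label{eq:frequency}
\kappa^2p_j/4\le\norm{v_j}_C^2\le p_j.
\end{equation}

\emph{Step 3: a weighted majority.} For $A\subset J$ write $p(A)=\sum_{j\in A}p_j$. Consider the polynomial
\[
F(y)=\sum_{A\subset J:\ p(A)\ge p/2}\ \prod_{j\in A}y_j\prod_{j\in J\setminus A}(1-y_j).
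\]
It is a linear combination of monomials $\prod_{j\in A}y_j$ with $p(A)\ge p/2$. For such a set $A$, the product $\prod_{j\in A}z_j$ is the Fourier transform of a finite measure carried by sums $v=\sum_{j\in A}v_j$. The blocks are disjoint, so \eqref{eq:frequency} gives $\gamma p\le\norm{v}_C^2\le p$. By assumption $\hat\nu(v)=0$ for all these $v$. Fubini's theorem therefore gives
\begin{equation}\label{eq:orthogonal}
\int F(z(x))\,d\nu(x)=0.
\end{equation}

For $y\in[0,1]^J$ we have $F(y)=\bbP(\sum_jp_j\beta_j\ge p/2)$, where the $\beta_j$ are independent Bernoulli variables with means $y_j$. Markov's inequality for $\sum_jp_j(1-\beta_j)$ yields
\begin{equation}\label{eq:markov}
0\le1-F(y)\le\frac2p\sum_{j\in J}p_j(1-y_j).
\end{equation}
To compare $F(z)$ with $F(y)$, use $|\prod_j(a_j+b_j)-\prod_ja_j|\le\prod_j(a_j+2^{-j})-\prod_ja_j$, valid for $a_j\ge0$ and $|b_j|\le2^{-j}$. Apply this to each term of $F$, and enlarge the sum to all $A\subset J$. The result is
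\begin{equation}\label{eq:perturb}
|F(z(x))-F(y(x))|\le\prod_{j\in J}(1+2^{1-j})-1\le\varepsilon.
\end{equation}
Combining \eqref{eq:block} with \eqref{eq:orthogonal}--\eqref{eq:perturb}, we obtain
\[
|\hat\nu(0)|=\Big|\int\big(1-F(z(x))\big)\,d\nu(x)\Big|\le7\varepsilon.
\]
Since $\varepsilon$ was arbitrary, this contradicts $\hat\nu(0)\ne0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:fourier}}]
(i)$\Rightarrow$(ii). Suppose $\hat\nu(h_0)\ne0$ and $C^{1/2}h_0\in\Omega$. By continuity we may take $h_0$ to be a finite combination of the $e_n$. We construct further finite combinations $h_m$ with $\hat\nu(h_m)\ne0$ and $y_m=C^{1/2}h_m\in\Omega$.

Given $h_m$, put $r_m=\frac12\operatorname{dist}(y_m,\calY\setminus\Omega)>0$, and choose $N$ with $h_m$ in the span of $e_1,\dots,e_N$. Apply Lemma \ref{lem:step} to the measure $e^{i\langle h_m,x\rangle}d\nu(x)$ with $p=r_m^2$. It gives $v_m$ with
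\[
\gamma r_m^2\le\norm{v_m}_C^2\le r_m^2\qquad\text{and}\qquad\hat\nu(h_m+v_m)\ne0.
\]
Put $h_{m+1}=h_m+v_m$. Then $y_{m+1}\in\Omega$ by the choice of $r_m$.

The increments $C^{1/2}v_m$ are mutually orthogonal and $\Omega$ is bounded, so $\sum_m\norm{v_m}_C^2<\infty$. Hence $y_m$ converges and $r_m\to0$, so the limit lies in $\partial\Omega$. Therefore $y_m\in W$ for large $m$. This forces $\hat\nu(h_m)=0$, a contradiction.

(ii)$\Rightarrow$(iii). Take $\Omega=\{\norm{y}<2\}$ and $W=\{\norm{y}>1\}$.

It remains to prove the last assertion, which also gives (iii)$\Rightarrow$(i). Suppose $\Tr C^{1/2}<\infty$. Choose $M>r^{-2}\Tr C^{1/2}$ and put $b_n=M^{1/2}\lambda_n^{1/4}$. Since $\sum_nb_n^2<\infty$, the series $\sum_nb_n\eta_ne_n$ converges in $L^2$. Its law $\rho$ satisfies $\hat\rho(h)=\prod_n\psi(b_n\langle h,e_n\rangle)$. If $\hat\rho(h)\ne0$, then $b_n|\langle h,e_n\rangle|<1$ for every $n$, and so $\norm{h}_C^2\le M^{-1}\Tr C^{1/2}<r^2$. This construction also works in finite dimensions.
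\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Suppose $\norm{\nu}_\phi=0$. By Proposition \ref{prop:basic}(a), $\hat\nu(h)=0$ whenever $S^{1/2}h\in W$. For any $h\in\calY$, the point $S^{1/2}h$ lies in a bounded open set with boundary in $W$, so Theorem \ref{thm:fourier} gives $\hat\nu(h)=0$. Thus $\nu=0$, and Proposition \ref{prop:basic}(b) applies.
\end{proof}

\begin{lemma}\label{lem:necessary}
If $\phi$ is characteristic and $\Tr C^{1/2}<\infty$, then $\bbP(\norm{\xi-h}_C<r)>0$ for all $h\in\calY$ and $r>0$.
\end{lemma}

\begin{proof}
Suppose this probability is zero. Take $\rho$ from Theorem \ref{thm:fourier} with radius $r/2$, and let $d\nu=e^{-i\langle h,x\rangle}d\rho$. Then $\hat\nu(\xi_{\Pi_N})=0$ unless $\norm{\xi_{\Pi_N}-h}_C<r/2$, and the probability of this event tends to zero. Hence $\hat\nu(\xi)=0$ and $\norm{\nu}_\phi=0$. This contradicts Proposition \ref{prop:basic}(b).
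\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:filter}}]
White noise has full spectrum and $S\ne0$, so $\bbE w(\norm{\xi}_S)>0$. Let $\bbP_w$ be the probability with density proportional to $w(\norm{\xi}_S)$. Under $\bbP_w$ the process $\xi$ is symmetric and continuous in probability. Hence $\phi_{S,w}$ is a profile with spectral process $\xi$. By absolute continuity, the limits in Lemma \ref{lem:extension} are the same under $\bbP_w$ as under $\bbP$.

Suppose $w(\norm{h}_S)>0$ and let $C\in L_1^+(\calY)$. For small $r$, the event $\norm{\xi-h}_{C+S}<r$ implies both $\norm{\xi-h}_C<r$ and $w(\norm{\xi}_S)>0$. It has positive $\bbP$-probability, hence positive $\bbP_w$-probability. Thus $h\in\Sp(\phi_{S,w})$.

If $\supp w=[0,\infty)$, these points $h$ are dense in $\calY$, and Proposition \ref{prop:basic} shows that $\phi_{S,w}$ is characteristic. If $\supp w$ is unbounded, then $W=\{y:w(\norm{y})>0\}$ is enclosing, and Theorem \ref{thm:main} applies when $\Tr S^{1/2}=\infty$.

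For the converse in (a), suppose $w$ vanishes on an open interval. Choose $h$ with $\norm{h}_S$ in that interval. Then $\bbP_w(\norm{\xi-h}_S<r)=0$ for small $r$, and Lemma \ref{lem:necessary} applies. For the converse in (b), suppose $\supp w\subset[0,R]$. Choose a rank one $C$ with $0\le C\le S$, and $h$ with $\norm{h}_C=R+1$. Then $\bbP_w(\norm{\xi-h}_C<1)=0$, and Lemma \ref{lem:necessary} applies again.
\end{proof}

\subsection{Proofs for Section \ref{sec:support}}

For $\nu\in\calM(E)$ and $\ell\in E'$ write $\hat\nu(\ell)=\int e^{i\ell(x)}d\nu(x)$. As on a Hilbert space, $\hat\nu$ determines $\nu$.

\begin{lemma}\label{lem:spheres}
Let $G$ be a centred Gaussian vector in $E$ and let $q(\ell)^2=\bbE\ell(G)^2$. There are a non-zero $\nu_G\in\calM(E)$ and radii $r_j\to\infty$ such that $\hat\nu_G$ vanishes on $Z=\bigcup_j\{q=r_j\}$.
\end{lemma}

\begin{proof}
Mix the laws of $\sqrt{2t}\,G$, $t>0$, with the integrable signed weight $e^{-t}\operatorname{Re}\big(t^i/\Gamma(1+i)\big)dt$. The resulting measure satisfies
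\[
\hat\nu_G=\operatorname{Re}\,(1+q^2)^{-1-i}=\frac{\cos\log(1+q^2)}{1+q^2}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:families}}]
(a) If $S\le MC$, then $\norm{\cdot}_S\le M^{1/2}\norm{\cdot}_C$. So under the stated condition a $\calC$-full profile has full spectrum, and it is characteristic by Proposition \ref{prop:basic}.

Conversely, suppose $S$ is not dominated by a multiple of any $C\in\calC$. Apply Lemma \ref{lem:spheres} to $G\sim N_S$, for which $q=\norm{\cdot}_S$. Let $\mu$ be a symmetric probability measure whose atoms carry all its mass and form a dense subset of $Z$. Put $\phi=\hat\mu$. Then $\norm{\nu_G}_\phi^2=\int|\hat\nu_G|^2d\mu=0$, so $\phi$ is not characteristic.

For $C\in\calC$, the seminorm $\norm{\cdot}_S$ is unbounded on every ellipsoid $\{u:\norm{u-h}_C<r\}$, since otherwise $S\le MC$ for some $M$. The ellipsoid is convex, so it meets $Z$. It is open, so it contains an atom of $\mu$. Hence $\phi$ is $\calC$-full.

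(b) One direction is Lemma \ref{lem:necessary}. For the other, suppose $C\in\calC$ has $\Tr C^{1/2}=\infty$. Take a filter $w$ with support $[1,\infty)$. Then $\phi_{C,w}$ is characteristic by Theorem \ref{thm:filter}, but its spectral process satisfies $\norm{\xi}_C\ge1$ almost surely.
\end{proof}

The next lemma is a substitute for Theorem \ref{thm:fourier}(iii) on a non-nuclear space. Its first step is the volume characterisation of nuclearity used by Banaszczyk \cite{Ban}, whose short proof we include.

\begin{lemma}\label{lem:nonnuclear}
If $E$ is not nuclear, there is a centred Gaussian vector $G$ in $E$ with the following property, where $q(\ell)^2=\bbE\ell(G)^2$. If $\nu\in\calM(E)$, $r>0$ and $\hat\nu$ vanishes on $\{q>r\}$, then $\nu=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: volume ratios.} For continuous seminorms $p\le p'$ put
\[
v_n(p',p)=\sup_L\left(\frac{\vol(L\cap\{p'\le1\})}{\vol(L\cap\{p\le1\})}\right)^{1/n},
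\]
where $L$ ranges over the $n$-dimensional subspaces on which $p$ is a norm. We claim that there is $p$ such that
\begin{equation}\label{eq:volume}
\sup_n\,n^{1/4}v_n(p',p)=\infty\qquad\text{for every }p'\ge p.
\end{equation}
Suppose not. Since $v_n(p'',p)\le v_n(p'',p')v_n(p',p)$, iteration gives, for each $p$, some $p'\ge p$ with $v_n(p',p)=O(n^{-4})$. Consider the canonical map $E/\ker p'\to E/\ker p$ of normed spaces. Let $c_n$ be its $n$th Gelfand number, the infimum of the norms of its restrictions to closed subspaces of codimension less than $n$.

If $c_n>0$, choose inductively vectors $x_1,\dots,x_n$ and functionals $\ell_1,\dots,\ell_n$ with
\[
p'(x_i)\le1,\qquad|\ell_i|\le p,\qquad\ell_i(x_i)\ge c_n/2,\qquad\ell_k(x_i)=0\quad(k<i).
\]
Then $p$ is a norm on their span, and we compute volumes in the basis $(x_i)$. The $p'$-ball contains a cross-polytope of volume $2^n/n!\ge(2/n)^n$. The $p$-ball lies in $\{\max_i|\ell_i|\le1\}$, which has volume at most $(4/c_n)^n$. Hence $c_n\le2nv_n(p',p)=O(n^{-3})$.

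By Auerbach's lemma, a closed subspace of codimension less than $n$ is the range of a projection of norm at most $n$. So the approximation numbers of the canonical map are at most $nc_n=O(n^{-2})$. A map with summable approximation numbers is nuclear \cite[Chapter 8]{Pietsch}. Thus $E$ is nuclear, a contradiction, and \eqref{eq:volume} follows.

\emph{Step 2: the Gaussian vector.} We use the Figiel--Tomczak-Jaegermann--Pisier estimate \cite[Chapters 2 and 3]{Pisier}. Every $n$-dimensional normed space $L$ admits an isomorphism $u\colon\bbR^n\to L$ such that
\[
\bbE\norm{ug}\cdot\bbE\sup_{\norm{ut}\le1}\langle g,t\rangle\le c\,n(1+\log n),
\]
where $g$ is standard Gaussian and $c$ is absolute. Urysohn's inequality bounds $\vol\{t:\norm{ut}\le1\}^{1/n}$ by $\omega_n^{1/n}/\bbE|g|$ times the second factor. Hence, for an absolute constant $c_0$,
\[
\bbE\norm{ug}\cdot\vol\{t:\norm{ut}\le1\}^{1/n}\le c_0n^{1/4}.
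\]

Let $p\le p_1\le p_2\le\cdots$ define the topology of $E$. By \eqref{eq:volume}, choose a subspace $L_j$ of some dimension $n_j$ on which the ratio defining $v_{n_j}(p_j,p)$ is at least $c_0j2^jn_j^{-1/4}$. Apply the last estimate to $(L_j,p_j)$ and rescale. This gives $u_j\colon\bbR^{n_j}\to L_j$ with
\begin{equation}\label{eq:position}
\bbE p_j(u_jg_j)=2^{-j},\qquad\vol\{t:p(u_jt)\le1\}^{1/n_j}\le\sqrt{n_j}/j,
\end{equation}
where the $g_j$ are independent standard Gaussian vectors. The series $G=\sum_ju_jg_j$ converges almost surely in $E$, and $q(\ell)^2=\sum_j|u_j^*\ell|^2$.

\emph{Step 3: uniqueness.} Suppose $\hat\nu$ vanishes on $\{q>r\}$. Fix $j$ and write $n=n_j$. Choose a Schwartz function $f$ on $\bbR^n$ with $0\le\hat f\le1$, with $\hat f(\theta)=1$ for $|\theta|\le r$, and with $\hat f(\theta)=0$ for $|\theta|\ge2r$. Then
\[
\sup|f|\le(2\pi)^{-n}\omega_n(2r)^n\le(2r/\sqrt n)^n.
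\]
Let $\sigma$ be the image of $f(t)dt$ under $u_j$. Wherever $\hat\nu(\ell)\ne0$ we have $|u_j^*\ell|\le r$, and so $\hat\sigma(\ell)=1$. Therefore $\nu=\nu*\sigma$.

For $x\in E$ and $R>0$, the set $\{t:p(x+u_jt)\le R\}$ lies in a translate of $\{t:p(u_jt)\le2R\}$. By \eqref{eq:position} its volume is at most $(2R\sqrt n/j)^n$. Consequently
\[
|\nu|(p\le R)\le(|\nu|*|\sigma|)(p\le R)\le|\nu|(E)\,(4rR/j)^{n_j}.
\]
Letting $j\to\infty$ and then $R\to\infty$ gives $\nu=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:nuclear}}]
Fubini's theorem gives $\norm{\nu}_{k_\mu}^2=\int|\hat\nu|^2d\mu$. The proof of Proposition \ref{prop:basic}(b) applies on $E$. So $k_\mu$ fails to be characteristic exactly when some non-zero $\nu$ has $\hat\nu=0$ $\mu$-almost everywhere.

Each $\hat\nu$ is $\tau_c$-continuous, because $|\nu|$ is tight. Hence full support implies that $k_\mu$ is characteristic, on any $E$. Also, every subset of $E'$ has a countable $\tau_c$-dense subset. Indeed, $E'$ is a countable union of polars of neighbourhoods of zero, and on each of these $\tau_c$ is the compact metrisable weak$^*$ topology.

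(i)$\Rightarrow$(ii). The topology of a nuclear Fr\'echet space is given by increasing Hilbert seminorms $p_m$ whose associated Hilbert spaces $E_m$ have Hilbert--Schmidt linking maps $E_{m+1}\to E_m$ \cite{Pietsch}. For positive weights $a=(a_m)$, the space
\[
H(a)=\Big\{x\in E:\sum_ma_mp_m(x)^2<\infty\Big\}
\]
is a separable Hilbert space continuously embedded in $E$. Each map $H(a)\to E_m$ factors through $E_{m+1}$ and so is Hilbert--Schmidt. Therefore, for sufficiently small weights $a'$, the inclusion $H(a)\to H(a')$ is Hilbert--Schmidt.

Let $K\subset E$ be compact, and choose $a$ so that $K$ lies in the unit ball of $H(a)$. Two applications of the preceding remark give a trace class inclusion $J\colon H(a)\to H(a'')$. Then $C=JJ^*$ satisfies $\Tr C^{1/2}<\infty$. If $h\in H(a'')$ represents the restriction of $\ell\in E'$, then $\sup_K|\ell|\le\norm{J^*h}=\norm{h}_C$.

The last assertion of Theorem \ref{thm:fourier} now gives a probability measure $\rho$ on $H(a'')\subset E$ with $\hat\rho(\ell)=0$ whenever $\sup_K|\ell|\ge1$. If $\mu\{\ell:\sup_K|\ell-\ell_0|<1\}=0$, the Fourier transform of $e^{-i\ell_0}\rho$ vanishes $\mu$-almost everywhere. So $k_\mu$ is not characteristic.

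(ii)$\Rightarrow$(iii). Take $\tau=\tau_c$.

(iii)$\Rightarrow$(i). We first compare $\tau$ with $\tau_c$. Let $V\ne E'$ be a balanced $\tau$-open neighbourhood of zero. Take a countable symmetric $\tau_c$-dense subset of $E'\setminus V$, and a symmetric probability measure carried by it that charges each of its points. The atoms are not $\tau$-dense, so the kernel is not characteristic. By continuity,
\begin{equation}\label{eq:bump}
\text{some non-zero $\nu\in\calM(E)$ has $\hat\nu=0$ on $E'\setminus V$.}
\end{equation}
Thus $V$ contains the non-empty $\tau_c$-open set $\{\hat\nu\ne0\}$, and $V-V$ is a $\tau_c$-neighbourhood of zero. It follows that every $\tau$-open set is $\tau_c$-open.

Suppose now that $E$ is not nuclear. Take $G$ and $q$ from Lemma \ref{lem:nonnuclear}; necessarily $q\ne0$. Take $Z=\bigcup_j\{q=r_j\}$ from Lemma \ref{lem:spheres}. Let $\mu$ be a symmetric probability measure carried by a countable subset of $Z$, with atoms $\tau_c$-dense in $Z$. Since $\hat\nu_G$ vanishes on $Z$, the kernel $k_\mu$ is not characteristic. By (iii), the atoms miss some set $\ell_0+V$, with $V$ a balanced $\tau$-open neighbourhood of zero. This set is $\tau_c$-open, so it misses $Z$.

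Choose $j$ with $r_j>q(\ell_0)$. The set $\ell_0+V$ is star-shaped about $\ell_0$, and $q$ is continuous on segments. Hence $q<r_j$ on $\ell_0+V$, and so $q<2r_j$ on $V$. In particular $V\ne E'$. Now \eqref{eq:bump} gives a non-zero measure whose Fourier transform vanishes on $\{q>2r_j\}$. This contradicts Lemma \ref{lem:nonnuclear}.
\end{proof}

\end{document}
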